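\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\aff}{\operatorname{aff}}
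\newcommand{\side}{\operatorname{side}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Reg}{\operatorname{Reg}}

\title[The exact form of quantitative differentiation]{The exact form of quantitative differentiation for Lipschitz mappings into metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Lipschitz mapping from $\RR^d$ into a metric space is close to a seminorm on every dyadic cube outside a Carleson family. We determine exactly which families of exceptional cubes can occur: they are the finite unions of families that satisfy a Carleson condition along \textbf{every} curve in some cone of directions. For $d\geq 2$ this is strictly stronger than the usual Carleson condition. The result strengthens the quantitative differentiation theorem of Azzam--Schul and supplies a converse. For uniformly convex targets we prove more. Each Lipschitz mapping has a single field of flags such that every rectifiable curve is, at most scales, tangent to a member of the flag along which the mapping is nearly affine. The proofs rest on a way of ranking directions in each cube, obtained from a monotonicity property of measures and the minimax theorem.
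\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the locations and scales at which a Lipschitz mapping fails to look linear. The quantitative decomposition theorems for Lipschitz mappings in \cite{Jo88, Sc09, AS12, DS20} all start from the fact that these locations and scales are rare with respect to Lebesgue measure. We show that they are rare in a stronger sense, which is tested on individual curves. For mappings into metric spaces, we show that this is the \emph{only} restriction on them.

We first recall what is known.

\subsection{Background}
Let $Q_0=[0,1)^d$, and let $\Delta$ be the family of half-open dyadic cubes contained in $Q_0$. For a mapping $f$ from $\RR^d$ into a metric space $(X,d_X)$ and a cube $Q$, set
$$\md_f(Q)=\frac{1}{\side(Q)}\inf_{\|\cdot\|}\ \sup_{x,y\in Q}\big|d_X(f(x),f(y))-\|x-y\|\big|,$$
where $\|\cdot\|$ ranges over the seminorms on $\RR^d$. When the target is a Banach space, we also set
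$$\aff_f(Q)=\frac{1}{\side(Q)}\inf_{T \text{ affine}}\ \sup_{x\in Q}\|f(x)-T(x)\|.$$
A family $\BB\subseteq\Delta$ is \emph{Carleson} if
$$\|\BB\|:=\sup_{R\in\Delta}\frac1{|R|}\sum_{Q\in\BB,\ Q\subseteq R}|Q|<\infty.$$

For a real-valued Lipschitz function $f$, the cubes with $\aff_f(Q)>\epsilon$ form a Carleson family. This quantitative form of Rademacher's theorem follows from work of Dorronsoro \cite{Dor}; see \cite{BJLPS, HN} for uniformly convex targets. For metric targets, the analog of Rademacher's theorem is due to Kirchheim \cite{Kir}, and Azzam and Schul made it quantitative.

\begin{theorem}[\cite{AS14}, Theorem 1.1]\label{thm:AS}
If $d\geq1$, $\epsilon>0$, and $f\colon\RR^d\to X$ is a $1$-Lipschitz mapping into a metric space, then
$$\sum\{|Q| : Q\in\Delta,\ \md_f(3Q)>\epsilon\}\leq C(d,\epsilon).$$
\end{theorem}

By rescaling, these ``bad cubes'' form a Carleson family. Theorem \ref{thm:AS} is the analytic input in the theorem of David and Schul \cite{DS20} that decomposes a Lipschitz mapping into pieces resembling projections.

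The converse to Rademacher's theorem has a long history. Zahorski \cite{Zah} described the non-differentiability sets of Lipschitz functions on the line. Alberti, Cs\"ornyei and Preiss \cite{ACP05, ACP10} connected non-differentiability in higher dimensions with curves whose tangents lie in a cone, and found that every null set in the plane is contained in the non-differentiability set of a Lipschitz mapping $\RR^2\to\RR^2$. By theorems of Alberti--Marchese \cite{AM} and De~Philippis--Rindler \cite{DPR}, Rademacher's theorem holds for a measure on $\RR^d$ only if the measure is absolutely continuous. These results suggest that smallness in the sense of Lebesgue measure is the whole story, and they lead to the corresponding quantitative problem.

\begin{question}\label{q:main}
For which families $\BB\subseteq\Delta$ is there a Lipschitz mapping $f$ with $\inf_{Q\in\BB}\md_f(Q)>0$? Is the Carleson condition sufficient?
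\end{question}

Two recent papers are closest to this question. David, Eriksson-Bique and Schul \cite{DES} construct ``coarse tangent fields'' for doubling subsets of Hilbert space, of dimension at most the Nagata dimension of the set. For porous planar sets, these are quantitative versions of the tangent fields of \cite{ACP05}. Merlo \cite{Mer} develops a quantitative decomposability bundle for Ahlfors regular measures in order to prove the WALA conjecture of David and Semmes. That is a converse of a different type: it identifies the regular \emph{measures} for which quantitative differentiation holds. Question \ref{q:main} concerns arbitrary families of cubes, which need not come from a porous set or a regular measure.

\subsection{New results}
From now on $d\geq2$. For $|v|\leq1$ and $0\leq\alpha\leq\frac12$, a \emph{$(v,\alpha)$-curve} is a Lipschitz mapping $\gamma\colon J\to\RR^d$, defined on a compact interval, such that $|\gamma'-v|\leq\alpha$ almost everywhere.

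\begin{definition}\label{def:directional}
Let $v$ be a unit vector. A family $\BB\subseteq\Delta$ is \textbf{$C$-Carleson along $(v,\alpha)$} if every $(v,\alpha)$-curve $\gamma\colon J\to\RR^d$ satisfies
\begin{equation}\label{eq:directional}
\sum_{Q\in\BB,\ \side(Q)\leq|J|}|\gamma^{-1}(Q)|\leq C|J|.
\end{equation}
A family is \textbf{directionally Carleson} if it is a finite union of families, each of which is $C$-Carleson along $(v,\alpha)$ for some unit vector $v$, some $\alpha>0$, and some $C<\infty$.
\end{definition}

Averaging \eqref{eq:directional} over parallel segments gives $\|\BB\|\leq3^dC$, so directionally Carleson families are Carleson. The difference is that \eqref{eq:directional} allows no exceptional curves. Our main result answers Question \ref{q:main}.

\begin{maintheorem}\label{thm:main}
Let $\BB\subseteq\Delta$. There is a Lipschitz mapping $f$ from $\RR^d$ into a metric space with $\inf_{Q\in\BB}\md_f(Q)>0$ if and only if $\BB$ is directionally Carleson. More precisely:
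\begin{enumerate}[(i)]
\item Given $\epsilon>0$ and $A\geq1$, there are unit vectors $v_1,\dots,v_M$ and constants $\alpha,C>0$, all depending only on $d$, $\epsilon$, and $A$, with the following property. For every $1$-Lipschitz mapping $f$ from $\RR^d$ into a metric space,
$$\{Q\in\Delta:\md_f(AQ)>\epsilon\}=\BB_1\cup\dots\cup\BB_M,$$
where $\BB_i$ is $C$-Carleson along $(v_i,\alpha)$.
\item Suppose that $\BB=\BB_1\cup\dots\cup\BB_M$, where $\BB_i$ is $C$-Carleson along $(v_i,\alpha)$ for some unit vectors $v_i$ and some $\alpha>0$. Then there is a $1$-Lipschitz, $2$-bi-Lipschitz mapping $f$ from $\RR^d$ onto a metric space such that
$$\md_f(Q)\geq\epsilon\quad\text{for all } Q\in\BB.$$
Here $\epsilon>0$ depends only on $d$, $M$, $\alpha$, and $C$.
\end{enumerate}
\end{maintheorem}

The splitting in (i) cannot be avoided. If $f$ is the distance to a line, then that line passes through bad cubes at every scale.

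For uniformly convex targets, including Euclidean spaces, we obtain a statement about all rectifiable curves at once, which also gives information inside the bad cubes. Let $V$ be a linear subspace of $\RR^d$. We say that $f$ is \emph{$\epsilon$-affine along $V$ at $(x,r)$} if there is a linear map $T$ on $V$ with
$$\|f(x+z)-f(x)-Tz\|\leq\epsilon r\quad\text{for all } z\in V \text{ with } |z|\leq r/\epsilon.$$
We say that a curve $\gamma\colon J\to\RR^d$ is \emph{$\epsilon$-tangent to $V$ at $(t,r)$} if
$$\dist(\gamma(s)-\gamma(t),V)\leq\epsilon r\quad\text{for all } s\in J \text{ with } |s-t|\leq r/\epsilon.$$

\begin{maintheorem}\label{thm:flags}
Let $Y$ be a uniformly convex Banach space, let $f\colon\RR^d\to Y$ be $1$-Lipschitz, and let $0<\epsilon<1$. One can assign to each $Q\in\Delta$ a flag
$$\{0\}=V_0(Q)\subset V_1(Q)\subset\dots\subset V_d(Q)=\RR^d,\qquad \dim V_j(Q)=j,$$
so that every $1$-Lipschitz curve $\gamma\colon J\to\RR^d$ satisfies
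$$\sum_{Q\in\Delta,\ \side(Q)\leq|J|}|G(\gamma,Q)|\leq C|J|.$$
Here $G(\gamma,Q)$ is the set of $t\in\gamma^{-1}(Q)$ for which there is no $j$ such that
\begin{itemize}
\item $\gamma$ is $\epsilon$-tangent to $V_j(Q)$ at $(t,\side(Q))$, and
\item $f$ is $\epsilon$-affine along $V_j(Q)$ at $(\gamma(t),\side(Q))$.
\end{itemize}
The constant $C$ depends only on $d$, $\epsilon$, and the modulus of convexity of $Y$.
\end{maintheorem}

The flags are chosen before the curve. Alberti and Marchese \cite{AM} start with a measure and find subspaces along which every Lipschitz function is differentiable. Theorem \ref{thm:flags} starts with the function and serves all curves simultaneously, with uniform bounds.

In a bad cube the index $j=d$ is unavailable. Thus the bad cubes of \emph{every} Lipschitz mapping into $Y$ carry a coarse tangent field of hyperplanes, namely $V_{d-1}(Q)$. In particular, the coordinate directions suffice for these targets.

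\begin{maincor}\label{cor:coordinates}
Let $Y$ be uniformly convex, let $f\colon\RR^d\to Y$ be $1$-Lipschitz, and let $\epsilon>0$. Then
$$\{Q\in\Delta:\aff_f(Q)>\epsilon\}=\BB_1\cup\dots\cup\BB_d,$$
where $\BB_i$ is $C$-Carleson along $\big(e_i,\frac1{2\sqrt d}\big)$. The constant $C$ depends only on $d$, $\epsilon$, and the modulus of convexity of $Y$.
\end{maincor}

\begin{remark}
To compare Theorem \ref{thm:flags} with \cite{DES}, take $f=\dist(\cdot,F)$ for a set $F\subseteq\RR^d$. If $f$ is $\epsilon$-affine along $V$ at $(x,r)$ and $x\in F$, then $f\leq2\epsilon r$ on $(x+V)\cap B(x,r)$, because $f\geq0=f(x)$. Suppose that no $(k+1)$-dimensional disk, of any radius $r$, lies within distance $2\epsilon r$ of $F$. Then only indices $j\leq k$ can occur at points of $F$, and $V_k(Q)$ is a $k$-dimensional tangent field for $F$ in the spirit of \cite{DES}. Unlike \cite{DES}, we work only with finite-dimensional domains.
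\end{remark}

Finally, we show that the conditions above are really different from one another. In particular, the second part of Question \ref{q:main} has a negative answer, and quantitative differentiation distinguishes general metric targets from uniformly convex ones.

\begin{maintheorem}\label{thm:examples}
Let $d\geq2$.
\begin{enumerate}[(i)]
\item There is a Carleson family $\BB\subseteq\Delta$ that is not directionally Carleson. Hence $\inf_{Q\in\BB}\md_f(AQ)=0$ for every $A\geq 1$ and every Lipschitz mapping $f$ from $\RR^d$ into a metric space.
\item There is a directionally Carleson family $\BB\subseteq\Delta$ such that $\inf_{Q\in\BB}\aff_f(Q)=0$ for every Lipschitz mapping $f$ from $\RR^d$ into a uniformly convex Banach space.
\end{enumerate}
\end{maintheorem}

\subsection{The main proposition behind Theorems \ref{thm:main} and \ref{thm:flags}}
Theorem \ref{thm:main}(i) and Theorem \ref{thm:flags} both come from one statement about mappings into arbitrary metric spaces. It says that in each cube the directions can be ranked so that, starting from a typical point of a curve, one may travel in directions of successively higher rank and always find $f$ well behaved.

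\begin{definition}\label{def:regular}
Let $f\colon\RR^d\to X$ be $1$-Lipschitz and $L\geq1$. We call $f$ \textbf{$L$-straight at $(x,v,r)$} if there is $\sigma\geq0$ such that
$$\big|d_X(f(x+sv),f(x+tv))-\sigma|s-t|\big|\leq r/L\quad\text{for all } s,t\in[-Lr,Lr].$$
Now fix also $n\geq1$, a finite set $\VV$ of vectors, a linear order $\preceq$ on $\VV$, and $v\in\VV$. Let $\Reg(\preceq,v,r)$ be the set of $x\in\RR^d$ such that $f$ is $L$-straight at
$$(x+t_1w_1+\dots+t_{j-1}w_{j-1},\ w_j,\ r)$$
whenever $1\leq j\leq n$, $v\preceq w_1\preceq\dots\preceq w_j$ in $\VV$, and $|t_1|,\dots,|t_{j-1}|\leq Lr$.
\end{definition}

Both conditions are closed in $x$.

\begin{mainproposition}\label{prop:ranking}
Let $n\geq1$, $L\geq1$, and $0<\alpha\leq\frac{1}{(8n+3)L^2}$. Let $\VV$ be a finite subset of the closed unit ball of $\RR^d$, and let $f\colon\RR^d\to X$ be a $1$-Lipschitz mapping into a metric space.

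Then there are linear orders $\preceq_Q$ on $\VV$, for $Q\in\Delta$, such that for every $v\in\VV$ and every $(v,\alpha)$-curve $\gamma\colon J\to\RR^d$,
\begin{equation}\label{eq:ranking}
\sum_{Q\in\Delta,\ \side(Q)\leq|J|}\Big|\gamma^{-1}\big(3Q\setminus\Reg(\preceq_Q,v,\side(Q))\big)\Big|\leq C|J|.
\end{equation}
The constant $C$ depends only on $d$, $n$, $L$, and $\#\VV$.
\end{mainproposition}

It matters for Theorem \ref{thm:flags} that the bound on $\alpha$ does not involve $\VV$.

Here is the idea of the proof. By the minimax theorem, it is enough to find orders that work on average for a given weighted family of curves. We rank the directions by the mass that their curves place near $Q$. A telescoping sum shows that, at most scales, a lighter direction remains lighter at a much finer resolution. Light curves therefore run through the region occupied by heavy curves, and we may switch from a light curve to a heavy one at any point. Along each single curve, $f$ is well behaved at most scales.

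The duality between sets that are small on all curves and measures made of curves is familiar from \cite{Bate, AM}. Moving along several curve families in turn also appears in the splitting theorems of \cite{DE, Mer}. Those arguments use curve families attached to one common measure. Here the measures are unrelated and may differ in size by any factor, which is why a ranking is needed.

\subsection{Additional questions}
We do not obtain an exact description for Euclidean or Hilbert targets. Theorem \ref{thm:flags} gives necessary conditions, and Theorem \ref{thm:examples}(ii) shows that the answer differs from that of Theorem \ref{thm:main}.

\begin{question}
For which $\BB\subseteq\Delta$ is there a Lipschitz mapping $f$ into Hilbert space with $\inf_{Q\in\BB}\aff_f(Q)>0$?
\end{question}

We have also made no attempt to obtain good constants.

\begin{question}
How fast must the number $M$ of directions in Theorem \ref{thm:main}(i) grow as $\epsilon\to0$?
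\end{question}

\subsection{Structure of the paper}
Section \ref{sec:prelims} fixes notation and collects three lemmas about straightness. Proposition \ref{prop:ranking} is proven in Section \ref{sec:ranking}. In Section \ref{sec:construction} we build mappings with prescribed bad cubes, and in Section \ref{sec:mainproof} we prove Theorem \ref{thm:main}. Theorem \ref{thm:flags} and Corollary \ref{cor:coordinates} are proven in Section \ref{sec:flags}, and Theorem \ref{thm:examples} in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basic notation}
We write $|E|$ for the Lebesgue (outer) measure of a subset of $\RR$ or $\RR^d$, $a_+=\max\{a,0\}$, and $r_k=2^{-k}$. The total variation of a signed measure $\nu$ is $\|\nu\|$. For $Z\subseteq\RR^d$ and $\rho>0$, put $N_\rho(Z)=Z+\overline B(0,\rho)$.

Every $(v,\alpha)$-curve is $\frac32$-Lipschitz and satisfies
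\begin{equation}\label{eq:cone}
|\gamma(t+s)-\gamma(t)-sv|\leq\alpha|s|.
\end{equation}
If $|v|=1$, then $\langle\gamma',v\rangle\geq\frac12$. In that case, for every cube $R$,
\begin{equation}\label{eq:crossing}
\gamma^{-1}(R)\text{ lies in an interval of length }2\sqrt d\,\side(R).
\end{equation}

\subsection{Dyadic cubes}\label{subsec:grids}
Let $\Delta_k$ be the family of cubes in $\Delta$ of side $r_k$. The cube $AQ$ is concentric with $Q$ and has side $A\side(Q)$.

We use the standard one-third trick. For $u\in\{0,\frac13\}^d$ and $k\in\ZZ$, let
$$\DD^u_k=\big\{2^{-k}\big([0,1)^d+z+(-1)^ku\big):z\in\ZZ^d\big\}.$$
For each $u$, the partition $\DD^u_{k+1}$ of $\RR^d$ refines $\DD^u_k$. Every axis-parallel cube of side less than $r_k/3$ lies in a cube of $\DD^u_k$ for some $u$.

\subsection{Straightness}
We use Theorem \ref{thm:AS} only in dimension one, through the next lemma.

\begin{lemma}\label{lem:onecurve}
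Let $g\colon J\to X$ be $2$-Lipschitz, $T\geq1$, and $\delta>0$. Let $E_k$ be the set of $t$ such that $[t-Tr_k,t+Tr_k]\subseteq J$ and, for some $\sigma\geq0$,
$$\big|d_X(g(s),g(s'))-\sigma|s-s'|\big|\leq\delta r_k\quad\text{for all } s,s'\in[t-Tr_k,t+Tr_k].$$
Then $\sum_{k:\,r_k\leq|J|}|J\setminus E_k|\leq C(T,\delta)|J|$.
\end{lemma}
\begin{proof}
The parameters for which $[t-Tr_k,t+Tr_k]\not\subseteq J$ contribute at most $\sum 2Tr_k\leq4T|J|$. Extend $g$ to $\RR$ by constants. For any other $t\in J\setminus E_k$, let $I\ni t$ be the dyadic subinterval of $J$ with $Tr_k\leq|I|<2Tr_k$. Then $3I\supseteq[t-Tr_k,t+Tr_k]$, so $\md_g(3I)\geq\delta/(6T)$. Each $I$ arises from only one $k$. By Theorem \ref{thm:AS} and rescaling, the total length of these intervals is at most $C(T,\delta)|J|$.
\end{proof}

As in \cite{AS14}, seminorms can be recognized from their behavior on lines.

\begin{lemma}\label{lem:seminorm}
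For each $\epsilon>0$ there is $\eta=\eta(d,\epsilon)\in(0,1)$ with the following property. Let $f\colon\RR^d\to X$ be $1$-Lipschitz, let $D$ be a closed cube, and let $W$ be an $\eta$-dense subset of the unit sphere. Suppose that for each $w\in W$ there is $\sigma_w\geq0$ with
$$\big|d_X(f(y),f(y+tw))-\sigma_w|t|\big|\leq\eta\side(D)\quad\text{whenever } y,\,y+tw\in D.$$
Then $\md_f(D)\leq\epsilon$.
\end{lemma}
\begin{proof}
Normalize $D=[0,1]^d$, and suppose that there are counterexamples $f_i$, $W_i$ with $\eta_i\to0$. Along a subsequence, the pseudometrics $d_X(f_i(x),f_i(y))$ converge uniformly on $D\times D$ to a pseudometric $\rho$.

Given a unit vector $w$, take $w_i\in W_i$ with $w_i\to w$. The numbers $\sigma_{w_i}$ are at most $1+2\eta_i$, so they have a limit point $\sigma(w)$. Then $\rho(y,y+tw)=\sigma(w)|t|$ whenever $y$ and $y+tw$ are interior points of $D$. Hence $\rho(x,y)=p(y-x)$ in the interior of $D$, where $p$ is an absolutely homogeneous function. The triangle inequality near the center of $D$ shows that $p$ is a seminorm. Thus $\md_{f_i}(D)\to0$ along the subsequence, a contradiction.
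\end{proof}

In uniformly convex spaces, straightness gives approximate linearity. This is well known.

\begin{lemma}\label{lem:convex}
Let $Y$ be uniformly convex and $L_1\geq1$. There is $L\geq L_1$, depending only on $L_1$ and the modulus of convexity, with the following property. If $|v|\leq 1$ and a $1$-Lipschitz mapping $f\colon\RR^d\to Y$ is $L$-straight at $(x,v,r)$, then there is $a\in Y$ with
$$\|f(x+tv)-f(x)-ta\|\leq r/L_1\quad\text{for all } |t|\leq L_1r.$$
\end{lemma}
\begin{proof}
Let $0<\kappa<1$. Suppose that $p,q,z\in Y$ and $\lambda\in[0,1]$ satisfy
$$h:=\|p-q\|\leq1,\qquad\|z-p\|\leq\lambda h+\kappa',\qquad\|z-q\|\leq(1-\lambda)h+\kappa'.$$
We claim that $\|z-p-\lambda(q-p)\|\leq\kappa$ if $\kappa'$ is small enough. This is clear if $\lambda h$ or $(1-\lambda)h$ is at most $\kappa/4$. Otherwise, the vectors $b=\frac{z-p}{\lambda h}$ and $b'=\frac{q-z}{(1-\lambda)h}$ have norm at most $1+4\kappa'/\kappa$, while $\|\lambda b+(1-\lambda)b'\|=1$ and $\lambda,1-\lambda\geq\kappa/4$. Uniform convexity gives $\|b-b'\|\leq\kappa$. The claim follows, since $z-p-\lambda(q-p)=\lambda(1-\lambda)h(b-b')$.

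Apply the claim to $f(x-L_1rv)$, $f(x+L_1rv)$, and $f(x+tv)$, each divided by $2L_1r$, with $\kappa=1/(4L_1^2)$ and $\kappa'=1/L$. For large $L$, we find that $t\mapsto f(x+tv)$ is within $r/(2L_1)$ of an affine map on $[-L_1r,L_1r]$.
\end{proof}

\section{Ranking the directions}\label{sec:ranking}

This section proves Proposition \ref{prop:ranking}. Fix $n$, $L$, $\alpha$, $\VV$, and $f$ as in its statement, and set
\begin{equation}\label{eq:constants}
\delta=\frac1{(8n+3)L},\qquad T=L+1,\qquad K=4nL+6.
\end{equation}
Note that $\alpha L\leq\delta$. In this section, constants $C$ depend only on $d$, $n$, $L$, and $\#\VV$.

\subsection{Lighter measures stay lighter}

\begin{lemma}\label{lem:telescope}
Let $\nu_0,\nu_1,\dots$ be signed measures on $\RR^d$ with $\|\nu_0\|+\sum_k\|\nu_{k+1}-\nu_k\|\leq1$. Then for every $u\in\{0,\frac13\}^d$ and all integers $p,q\geq0$,
$$\sum_{k\geq0}\ \sum_{\substack{S\in\DD^u_{k-p}\\ \nu_k(S)\leq0}}\ \sum_{\substack{P\in\DD^u_{k+q}\\ P\subseteq S}}\nu_k(P)_+\leq2(p+q).$$
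\end{lemma}
\begin{proof}
Let $H(j,k)=\sum_{P\in\DD^u_j}\nu_k(P)_+$. Then $0\leq H\leq1$ and
$$|H(j,k+1)-H(j,k)|\leq\|\nu_{k+1}-\nu_k\|.$$
For fixed $i\in\ZZ$ and $m\geq0$, it follows that
\begin{align*}
\sum_{k=0}^m\big[H(k+i+1,k)-H(k+i,k)\big]&\leq1+\sum_{k=0}^m\big[H(k+i+1,k+1)-H(k+i,k)\big]\\
&\leq2,
\end{align*}
as the last sum telescopes. Adding these bounds for $-p\leq i<q$ gives
$$\sum_{k=0}^m\big[H(k+q,k)-H(k-p,k)\big]\leq2(p+q).$$
The $k$th term here equals
$$\sum_{S\in\DD^u_{k-p}}\Big(\sum_{P\in\DD^u_{k+q},\,P\subseteq S}\nu_k(P)_+\ -\ \nu_k(S)_+\Big).$$
Each summand is non-negative. Keep only those with $\nu_k(S)\leq0$, and let $m\to\infty$.
\end{proof}

\subsection{Orders adapted to a weighted family of curves}
Let $\Gamma$ be a finite list of curves $\gamma\colon J_\gamma\to\RR^d$, each given with a vector $v_\gamma\in\VV$ for which it is a $(v_\gamma,\alpha)$-curve. Let $a_\gamma\geq0$ be weights with $\sum a_\gamma|J_\gamma|=1$. For $k\geq0$ and $v\in\VV$, define a measure by
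$$\mu^v_k(Z)=\sum_{\gamma:\ v_\gamma=v,\ |J_\gamma|\geq r_k}a_\gamma|\gamma^{-1}(Z)|.$$
These measures increase with $k$, and $\sum_v\mu^v_k(\RR^d)\leq1$.

\begin{lemma}\label{lem:weighted}
There are linear orders $\preceq_Q$ on $\VV$ such that
$$\sum_{k\geq0}\sum_{Q\in\Delta_k}\sum_{v\in\VV}\mu^v_k\big(3Q\setminus\Reg(\preceq_Q,v,r_k)\big)\leq C_0,$$
where $C_0$ depends only on $d$, $n$, $L$, and $\#\VV$.
\end{lemma}
\begin{proof}
Let $E_k(\gamma)$ be the set given by Lemma \ref{lem:onecurve} for $g=f\circ\gamma$, with $T$ and $\delta$ as in \eqref{eq:constants}. Define
$$b_k(Z)=\sum_{\gamma:\ |J_\gamma|\geq r_k}a_\gamma|\gamma^{-1}(Z)\setminus E_k(\gamma)|.$$
By that lemma, $\sum_kb_k(\RR^d)\leq C$.

Fix the least integers $p,q\geq0$ with $2^p>3K$ and $\sqrt d\,2^{-q}\leq\delta$. For $Q\in\Delta_k$, choose $u$ and a cube $\hat Q\in\DD^u_{k-p}$ containing $KQ$. The cubes of $\DD^u_{k+q}$ inside $\hat Q$ will be called the \emph{cells} of $Q$. They have diameter at most $\delta r_k$. Choose the order $\preceq_Q$ so that
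$$v\preceq_Qw\quad\Longrightarrow\quad\mu^v_k(\hat Q)\leq\mu^w_k(\hat Q),$$
and define the error term
$$e(Q)=b_k(\hat Q)+\sum_{v\prec_Qw}\ \sum_{P\text{ a cell of }Q}\big(\mu^v_k(P)-\mu^w_k(P)\big)_+.$$
A given cube is $\hat Q$ for at most $2^{pd}$ cubes $Q$. Applying Lemma \ref{lem:telescope} to $\nu_k=\mu^v_k-\mu^w_k$, for each $u$ and each pair $v\neq w$, we obtain
\begin{equation}\label{eq:errors}
\sum_{Q\in\Delta}e(Q)\leq C.
\end{equation}

Now fix $Q\in\Delta_k$, and abbreviate $r=r_k$, $\mu^v=\mu^v_k$, and ${\preceq}={\preceq_Q}$. By \eqref{eq:errors}, it suffices to show that
\begin{equation}\label{eq:local}
\mu^v\big(3Q\setminus\Reg(\preceq,v,r)\big)\leq Ce(Q)\quad\text{for each } v\in\VV.
\end{equation}
We use three claims. The first lets us change direction, the second lets us travel, and the third detects straightness. In each, $Z$ is a $\sigma$-compact set.

\begin{claim}\label{claim:switch}
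If $Z\subseteq KQ$ and $v\preceq w$, then $\mu^v(Z)\leq\mu^w(N_{\delta r}(Z))+e(Q)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:switch}]
Sum the inequality $\mu^v(P)\leq\mu^w(P)+(\mu^v(P)-\mu^w(P))_+$ over the cells $P$ that meet $Z$.
\end{proof}

\begin{claim}\label{claim:travel}
If $w\in\VV$ and $Z'=Z+[-Lr,Lr]w$ is contained in $KQ$, then
$$\mu^w(Z')\leq\frac T\delta\,\mu^w(N_{3\delta r}(Z))+e(Q).$$
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:travel}]
Let $\gamma$ be one of the curves that define $\mu^w$, and put $U=\gamma^{-1}(N_{3\delta r}(Z))$. Suppose that $t\in E_k(\gamma)$ and $\gamma(t)\in Z'$. Then $\gamma(t)+sw\in Z$ for some $|s|\leq Lr$. If $|s'-s|\leq\delta r$, then $t+s'\in J_\gamma$, and \eqref{eq:cone} gives
$$|\gamma(t+s')-\gamma(t)-sw|\leq2\delta r+\alpha Lr\leq3\delta r.$$
Hence $|U\cap[t-Tr,t+Tr]|\geq2\delta r$. Integrating over such $t$ yields
$$2\delta r\,|E_k(\gamma)\cap\gamma^{-1}(Z')|\leq2Tr\,|U|.$$
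Now sum over $\gamma$ with the weights $a_\gamma$. The parameters outside $E_k(\gamma)$ contribute at most $b_k(\hat Q)$ to $\mu^w(Z')$.
\end{proof}

\begin{claim}\label{claim:straight}
Let $w\in\VV$, and suppose that $f$ fails to be $L$-straight at $(y,w,r)$ for every $y\in Z$. If $N_{4n\delta r}(Z)\subseteq KQ$, then $\mu^w(N_{4n\delta r}(Z))\leq e(Q)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:straight}]
Suppose that $v_\gamma=w$, $t\in E_k(\gamma)$, and $|y-\gamma(t)|\leq4n\delta r$. By \eqref{eq:cone},
$$|y+sw-\gamma(t+s)|\leq(4n+1)\delta r\quad\text{for } |s|\leq Lr.$$
Since $\delta r+2(4n+1)\delta r=r/L$, the definition of $E_k(\gamma)$ shows that $f$ is $L$-straight at $(y,w,r)$. So $y\notin Z$. Therefore only parameters outside $E_k(\gamma)$ contribute to $\mu^w(N_{4n\delta r}(Z))$.
\end{proof}

To prove \eqref{eq:local}, fix a chain $v\preceq w_1\preceq\dots\preceq w_j$ with $j\leq n$. Define
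$$Z_j=\{y\in N_{nLr}(\overline{3Q}) : f\text{ is not $L$-straight at }(y,w_j,r)\}$$
and then
$$Z_i=Z_{i+1}+[-Lr,Lr]w_i\qquad(i=j-1,\dots,1).$$
These sets are $\sigma$-compact. Since $4n\delta\leq1$, their $4n\delta r$-neighborhoods lie in $N_{(2nL+1)r}(\overline{3Q})\subseteq KQ$. Every point of $3Q$ that violates Definition \ref{def:regular} for this chain belongs to $Z_1$.

Put $m_i=\mu^{w_i}(N_{4i\delta r}(Z_i))$. Claim \ref{claim:straight} gives $m_j\leq e(Q)$. For $i<j$, Claims \ref{claim:travel} and \ref{claim:switch} give
$$m_i\leq\frac T\delta\,\mu^{w_i}\big(N_{(4i+3)\delta r}(Z_{i+1})\big)+e(Q)\leq\frac T\delta\big(m_{i+1}+e(Q)\big)+e(Q).$$
Thus $m_1\leq Ce(Q)$, and one more use of Claim \ref{claim:switch} gives $\mu^v(Z_1)\leq m_1+e(Q)\leq Ce(Q)$. There are at most $n(\#\VV)^n$ chains, so \eqref{eq:local} follows.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:ranking}}
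For a $(v,\alpha)$-curve $\gamma\colon J\to\RR^d$, a cube $Q\in\Delta$, and an order $\preceq$ on $\VV$, let
$$c(\gamma,v,Q,\preceq)=\frac1{|J|}\Big|\gamma^{-1}\big(3Q\setminus\Reg(\preceq,v,\side(Q))\big)\Big|$$
if $\side(Q)\leq|J|$, and let $c(\gamma,v,Q,\preceq)=0$ otherwise.

Fix a finite family $\FF\subseteq\Delta$ and a finite list $\Gamma$ of pairs $(\gamma,v)$. Consider the finite game in which one player chooses orders $(\preceq_Q)_{Q\in\FF}$, the other chooses $(\gamma,v)\in\Gamma$, and the first pays $\sum_{Q\in\FF}c(\gamma,v,Q,\preceq_Q)$. Given a mixed strategy of the second player, apply Lemma \ref{lem:weighted} with $a_\gamma$ equal to the probability of $(\gamma,v)$ divided by $|J_\gamma|$. This gives a reply with expected payment at most $C_0$.

By the minimax theorem, the first player has a mixed strategy whose expected payment is at most $C_0$ against every element of $\Gamma$. Its marginals $\pi_Q$ are probability distributions on the orders of $\VV$, and they satisfy
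\begin{equation}\label{eq:mixed}
\sum_{Q\in\FF}\sum_{\preceq}\pi_Q(\preceq)\,c(\gamma,v,Q,\preceq)\leq C_0\quad\text{for all }(\gamma,v)\in\Gamma.
\end{equation}

The space of all families $(\pi_Q)_{Q\in\Delta}$ is compact in the product topology. The conditions \eqref{eq:mixed}, for varying $\FF$ and $\Gamma$, define closed subsets with the finite intersection property. Hence a single family $(\pi_Q)$ satisfies all of them. For each $Q$, choose an order $\preceq_Q$ with $\pi_Q(\preceq_Q)\geq1/(\#\VV)!$. Then \eqref{eq:ranking} holds with $C=(\#\VV)!\,C_0$. \qed

\section{Mappings with prescribed bad cubes}\label{sec:construction}

We now prepare for the converse direction of Theorem \ref{thm:main}. Throughout this section, $v$ is a unit vector and $0<\alpha\leq\frac12$.

\begin{lemma}\label{lem:chebyshev}
Let $\BB$ be $C$-Carleson along $(v,\alpha)$, let $R\in\Delta$, and let $N\geq1$. Let $\Omega$ be the set of points that lie in at least $N$ cubes of $\BB$ contained in $R$. Then every $(v,\alpha)$-curve $\gamma$ satisfies
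$$|\gamma^{-1}(\Omega)|\leq2\sqrt d\,C\side(R)/N.$$
\end{lemma}
\begin{proof}
Extend $\gamma$ to $\RR$ with derivative $v$. Apply \eqref{eq:directional} to its restriction to the interval in \eqref{eq:crossing}, and use Chebyshev's inequality.
\end{proof}

\begin{remark}
The coding arguments behind the decomposition theorems discard the points that lie in many bad cubes; see \cite[Lemma 5.1]{DS20}. Theorem \ref{thm:main}(i) and Lemma \ref{lem:chebyshev} give this set a structure beyond small measure. The points in at least $MN$ bad cubes split into $M$ sets, and every $(v_i,\alpha)$-curve spends time $O(1/N)$ in the $i$th one.
\end{remark}

The next lemma is the width function construction of Alberti, Cs\"ornyei and Preiss \cite{ACP05, ACP10}; see also \cite{AM}. We include the short proof.

\begin{lemma}\label{lem:width}
Let $\Omega\subseteq\RR^d$ be open, and suppose that $|\gamma^{-1}(\Omega)|\leq\omega$ for every $(v,\alpha)$-curve $\gamma$. Then there is a $\frac1\alpha$-Lipschitz function $\varphi\colon\RR^d\to[0,\omega]$ such that $x-\varphi(x)v$ is constant on every segment in $\Omega$ parallel to $v$.
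\end{lemma}
\begin{proof}
Let $\varphi(x)$ be the supremum of $|\gamma^{-1}(\Omega)|-s$ over all $s\geq0$ and all $(v,\alpha)$-curves $\gamma$, possibly degenerate, that end at $x+sv$. Then $0\leq\varphi\leq\omega$, and $\varphi(x+tv)\leq\varphi(x)+t$ for $t\geq0$. Appending a segment to $\gamma$ shows that $\varphi(x+tw)\geq\varphi(x)$ whenever $t\geq0$ and $|w-v|\leq\alpha$.

Given $z\neq0$, take $t=|z|/\alpha$ and $w=v-z/t$. Then $x+z+tw=x+tv$, so
$$\varphi(x+z)\leq\varphi(x+tv)\leq\varphi(x)+|z|/\alpha.$$
This is the Lipschitz bound.

Finally, suppose that $t>0$ and $[x,x+tv]\subseteq\Omega$, and let $(\gamma,s)$ be admissible for $x$. If $s\geq t$, then $(\gamma,s-t)$ is admissible for $x+tv$. If $s<t$, append the segment from $x+sv$ to $x+tv$ to $\gamma$, and replace $s$ by $0$. In both cases the value increases by $t$. Hence $\varphi(x+tv)=\varphi(x)+t$.
\end{proof}

\begin{lemma}\label{lem:bumps}
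Let $\BB$ be $C$-Carleson along $(v,\alpha)$. There are $N=N(d,C)$ and $\frac2\alpha$-Lipschitz mappings $F_1,\dots,F_N\colon\RR^d\to\ell_\infty$ with the following property. For every $Q\in\BB$, there are an index $i$ and points $x,z\in Q$, with midpoint $y$, such that
\begin{equation}\label{eq:uneven}
\|F_i(x)-F_i(y)\|-\|F_i(y)-F_i(z)\|\geq\side(Q)/10.
\end{equation}
\end{lemma}
\begin{proof}
Take an integer $N\geq\max\{7,200\sqrt d\,C\}$. For $1\leq i\leq N$, let $\BB^i$ consist of the cubes of $\BB$ whose number of ancestors in $\BB$ is congruent to $i$ modulo $N$.

Fix $i$ and a cube $Q\in\BB^i$, with side $r$ and center $c_Q$. If $Q'\in\BB^i$ and $Q'\subsetneq Q$, then at least $N+1$ cubes $R\in\BB$ satisfy $Q'\subseteq R\subseteq Q$. In particular, $\side(Q')\leq2^{-N}r\leq r/100$. Let $\Omega_Q$ be the union of the interiors of all such cubes $Q'$. By Lemma \ref{lem:chebyshev}, we may apply Lemma \ref{lem:width} to $\Omega_Q$ with $\omega=r/100$. Call the resulting function $\varphi_Q$, and put
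$$u_Q(x)=\Big(\frac r8-|x-\varphi_Q(x)v-c_Q|\Big)_+.$$
This function is $\frac2\alpha$-Lipschitz, takes values in $[0,r/8]$, and vanishes outside $Q$. Let $F_i=(u_Q)_{Q\in\BB^i}$.

For $Q\in\BB^i$ as above, take $x=c_Q$, $y=c_Q+\frac r5v$, and $z=c_Q+\frac{2r}5v$. The segment $[x,z]$ lies in the interior of $Q$. We examine each coordinate $u_P$, $P\in\BB^i$, on this segment.
\begin{itemize}
\item If $P=Q$, then $u_P(x)\geq\frac r8-\frac r{100}\geq\frac r9$ and $u_P(y)=u_P(z)=0$.
\item If $P\supsetneq Q$, then $[x,z]\subseteq\Omega_P$, so $u_P$ is constant on $[x,z]$.
\item If $P\subsetneq Q$, then $0\leq u_P\leq r/800$.
\item If $P\cap Q=\emptyset$, then $u_P=0$ on $[x,z]$.
\end{itemize}
Thus $\|F_i(x)-F_i(y)\|\geq r/9$ and $\|F_i(y)-F_i(z)\|\leq r/800$, which gives \eqref{eq:uneven}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

The first assertion of the theorem follows from (i) and (ii), after rescaling the metric of the target.

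\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\eta$ be given by Lemma \ref{lem:seminorm}. Choose a finite set $\VV=\{v_1,\dots,v_M\}$ of unit vectors such that any $d$ of them are linearly independent, and every unit vector is within $\eta$ of at least $d+1$ of them. Choose $L\geq5Ad/\eta$ so large that every vector of length at most $(A+3)\sqrt d$ has coordinates of absolute value at most $L$ in every basis taken from $\VV$.

Apply Proposition \ref{prop:ranking} with $n=d+1$ and $\alpha=1/((8n+3)L^2)$. Let $\BB_i$ be the family of cubes $Q\in\Delta$ such that $\md_f(AQ)>\epsilon$ and $v_i$ is the lowest element for $\preceq_Q$. We will show that
\begin{equation}\label{eq:noregular}
3Q\cap\Reg(\preceq_Q,v_i,\side(Q))=\emptyset\quad\text{for all } Q\in\BB_i.
\end{equation}
Given this, \eqref{eq:ranking} implies that $\BB_i$ is $C$-Carleson along $(v_i,\alpha)$.

Suppose that some point $x$ lies in the intersection in \eqref{eq:noregular}. Put $r=\side(Q)$ and $D=\overline{AQ}$. Let $v_i=w_1\prec_Q\dots\prec_Qw_d$ be the $d$ lowest elements of $\VV$, and let $W$ be the set of remaining elements. Then $W$ is $\eta$-dense in the sphere. Every $y\in D$ can be written as $x+t_1w_1+\dots+t_dw_d$ with $|t_j|\leq Lr$. By Definition \ref{def:regular}, $f$ is therefore $L$-straight at $(y,w,r)$ for all $y\in D$ and $w\in W$. Let $\sigma(y,w)$ be the corresponding constant.

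These constants hardly depend on $y$. Indeed, $Lr\sigma(y,w)$ is within $r/L$ of $d_X(f(y),f(y+Lrw))$, so for $y,y'\in D$,
$$|\sigma(y,w)-\sigma(y',w)|\leq\frac{2|y-y'|+2r/L}{Lr}\leq\frac{4A\sqrt d}L.$$
Let $\sigma_w=\sigma(c_Q,w)$, where $c_Q$ is the center of $Q$. If $y$ and $y+tw$ lie in $D$, then $|t|\leq A\sqrt d\,r\leq Lr$, and hence
$$\big|d_X(f(y),f(y+tw))-\sigma_w|t|\big|\leq\frac rL+\frac{4A^2d\,r}L\leq\eta Ar.$$
Lemma \ref{lem:seminorm} now gives $\md_f(AQ)\leq\epsilon$. This contradicts $Q\in\BB_i$ and proves \eqref{eq:noregular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply Lemma \ref{lem:bumps} to each $\BB_i$, and list all the resulting mappings as $F_1,\dots,F_m$, where $m=MN$. Define a metric $\rho$ on $\RR^d$ by
$$\rho(x,y)^2=\frac{|x-y|^2}4+\frac{\alpha^2}{8m}\sum_{i=1}^m\|F_i(x)-F_i(y)\|^2.$$
Then $\frac12|x-y|\leq\rho(x,y)\leq|x-y|$. Let $f$ be the identity mapping from $\RR^d$ to $(\RR^d,\rho)$.

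Fix $Q\in\BB$ with side $r$, and let $x,y,z$ be the points from Lemma \ref{lem:bumps}. For a pseudometric $\tau$, put
$$\Phi(\tau)=2\tau(x,y)^2+2\tau(y,z)^2-\tau(x,z)^2.$$
This expression is linear in $\tau^2$, and the triangle inequality gives $\Phi(\tau)\geq(\tau(x,y)-\tau(y,z))^2$. So every term in the definition of $\rho^2$ makes a non-negative contribution to $\Phi(\rho)$, and \eqref{eq:uneven} yields
$$\Phi(\rho)\geq\frac{\alpha^2r^2}{800m}.$$

On the other hand, $\Phi$ vanishes on pseudometrics induced by seminorms, because $y$ is the midpoint of $x$ and $z$. The three $\rho$-distances involved are at most $r$. If $\md_f(Q)<\epsilon\leq1$, then their squares differ from those of some seminorm by at most $3\epsilon r^2$, and so $\Phi(\rho)\leq15\epsilon r^2$. Therefore $\md_f(Q)\geq\alpha^2/(12000\,m)$.
\end{proof}

\section{Proof of Theorem \ref{thm:flags}}\label{sec:flags}

Fix $f$ and $\epsilon$ as in the theorem. Constants $C$ now depend on $d$, $\epsilon$, and the modulus of convexity of $Y$.

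\subsection{Construction of the flags}
Put $\theta=\epsilon^2/4$. There is $\Lambda=\Lambda(d,\epsilon)\geq1$ with the following property. Suppose that $u_1,\dots,u_j$ lie in the closed unit ball and each has distance at least $\theta$ from the span of its predecessors. Then
\begin{equation}\label{eq:coefficients}
\Big|\sum_it_iu_i\Big|\leq r/\epsilon\quad\Longrightarrow\quad\max_i|t_i|\leq\Lambda r.
\end{equation}
Let $L_1=10d^2\Lambda^2/\epsilon$, and let $L$ be given by Lemma \ref{lem:convex}. Set $n=d$ and $\alpha=\min\{\theta,1/((8d+3)L^2)\}$. Finally, let $\VV$ be a finite $\frac\alpha2$-dense subset of the closed unit ball, and let $\preceq_Q$ be the orders from Proposition \ref{prop:ranking}.

Given $Q\in\Delta$, set $V_0(Q)=\{0\}$. For $j=1,\dots,d$, let $u_j$ be the $\preceq_Q$-highest element of $\VV$ whose distance from $V_{j-1}(Q)$ is at least $\theta$, and put $V_j(Q)=V_{j-1}(Q)+\RR u_j$. Such an element exists by the density of $\VV$. The sets of candidates decrease with $j$, so
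$$u_d\prec_Q\dots\prec_Qu_1.$$

\begin{lemma}\label{lem:flag}
Let $Q\in\Delta$, $r=\side(Q)$, and $v\in\VV$. There is $j\in\{0,\dots,d\}$ such that
\begin{enumerate}[(i)]
\item $\dist(v,V_j(Q))<\theta$, and
\item $f$ is $\epsilon$-affine along $V_j(Q)$ at $(x',r)$ for every $x'\in N_{\epsilon r/4}(\Reg(\preceq_Q,v,r))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the least $j$ satisfying (i). If $j=0$, then (ii) is trivial. Otherwise $v$ was a candidate when $u_j$ was chosen, so
$$v\preceq_Qu_j\prec_Q\dots\prec_Qu_1.$$
Let $x\in\Reg(\preceq_Q,v,r)$. For each $i\leq j$, the mapping $f$ is $L$-straight at $(x,u_i,r)$. Let $a_i$ be the vector from Lemma \ref{lem:convex}, and define a linear map on $V_j(Q)$ by $Tu_i=a_i$.

Let $z=\sum_{i\leq j}t_iu_i$ satisfy $|z|\leq r/\epsilon$, and put $x_i=x+\sum_{i<l\leq j}t_lu_l$. By \eqref{eq:coefficients} and Definition \ref{def:regular}, $f$ is also $L$-straight at $(x_i,u_i,r)$. Let $a_i'$ be the corresponding vector. Comparing the two approximations at $t=L_1r$ gives
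$$\|a_i-a_i'\|\leq\frac{2|x-x_i|+2r/L_1}{L_1r}\leq\frac{4d\Lambda}{L_1}.$$
Since $x_j=x$, $x_{i-1}=x_i+t_iu_i$, and $x_0=x+z$, we conclude that
$$\|f(x+z)-f(x)-Tz\|\leq d\Big(\frac r{L_1}+\frac{4d\Lambda^2r}{L_1}\Big)\leq\frac{\epsilon r}2.$$
Moving $x$ by at most $\epsilon r/4$ changes the left side by at most $\epsilon r/2$.
\end{proof}

\subsection{Stopping time argument}
Let $\gamma\colon J\to\RR^d$ be $1$-Lipschitz. We reduce to $(v,\alpha)$-curves by a standard corona decomposition of $\gamma$, of the kind used throughout \cite{DSbook}. For a dyadic subinterval $I$ of $J$, let $m_I$ be the mean of $\gamma'$ on $I$.

Declare $J$ to be a \emph{top}. Given a top $I_0$, build a family $\cS(I_0)$ as follows. Start with $I_0$. If $I\in\cS(I_0)$ and both children $I'$ of $I$ satisfy $|m_{I'}-m_{I_0}|\leq\alpha/2$, add both children to $\cS(I_0)$. Otherwise call $I$ \emph{terminal}, and declare its children to be tops. The families $\cS(I_0)$ partition the dyadic subintervals of $J$.

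By orthogonality of martingale differences,
$$\sum_{I_0}\sum_{I'}|m_{I'}-m_{I_0}|^2|I'|\leq\int_J|\gamma'|^2\leq|J|,$$
where $I_0$ ranges over the tops and $I'$ over the children of the terminal intervals of $\cS(I_0)$. At least one child of each terminal interval has $|m_{I'}-m_{I_0}|>\alpha/2$. Therefore
\begin{equation}\label{eq:tops}
\sum_{I_0\text{ a top}}|I_0|\leq(1+8\alpha^{-2})|J|.
\end{equation}

Fix a top $I_0$. Let $\tilde\gamma\colon I_0\to\RR^d$ be obtained from $\gamma$ by affine interpolation on each terminal interval of $\cS(I_0)$. On such an interval $I$ we have $\tilde\gamma'=m_I$ and $|\tilde\gamma-\gamma|\leq|I|$. At almost every other point, $\tilde\gamma'=\gamma'$ is a limit of means $m_I$ with $I\in\cS(I_0)$. So $|\tilde\gamma'-m_{I_0}|\leq\alpha/2$ almost everywhere, and $\tilde\gamma$ is a $(v,\alpha)$-curve for some $v\in\VV$.

For $t\in J$ and $r_k\leq|J|$, let $I(t,k)$ be the dyadic subinterval of $J$ containing $t$ with $r_k\leq|I(t,k)|<2r_k$. (We ignore the countably many endpoints.) Consider the pairs $(t,k)$ such that $I(t,k)\in\cS(I_0)$ and $\gamma(t)$ lies in a cube $Q\in\Delta_k$. Note that $r_k\leq|I_0|$ for these pairs. We measure sets of pairs by length in $t$ and counting measure in $k$. Write $r=r_k$ and $W=[t-r/\epsilon,t+r/\epsilon]$, and discard the following pairs.
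\begin{enumerate}[(a)]
\item Those with $W\not\subseteq I_0$. They have measure at most $\sum_{r_k\leq|I_0|}2r_k/\epsilon\leq4|I_0|/\epsilon$.
\item Those for which $W$ meets a terminal interval $I\in\cS(I_0)$ with $|I|>\epsilon r/8$. Fix such an $I$. If $t\in I$, then $I\subseteq I(t,k)$, so $|I|<2r$. For each $k$, the set of relevant $t$ thus has length at most $2r/\epsilon+2r\leq4r/\epsilon$. Summing over $r_k<8|I|/\epsilon$ and then over $I$ gives measure at most $64|I_0|/\epsilon^2$.
\item Those with $\tilde\gamma(t)\in3Q\setminus\Reg(\preceq_Q,v,r)$. By Proposition \ref{prop:ranking}, they have measure at most $C|I_0|$.
\end{enumerate}

Let $(t,k)$ be a remaining pair, and let $j$ be given by Lemma \ref{lem:flag} for $Q$ and $v$. By (a) and (b), we have $|\gamma-\tilde\gamma|\leq\epsilon r/8$ on $W$. In particular $\tilde\gamma(t)\in3Q$, so $\tilde\gamma(t)\in\Reg(\preceq_Q,v,r)$ by (c). Hence $f$ is $\epsilon$-affine along $V_j(Q)$ at $(\gamma(t),r)$. Moreover, for $s\in W$, \eqref{eq:cone} gives
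$$\dist(\gamma(s)-\gamma(t),V_j(Q))\leq\frac{\epsilon r}4+(\alpha+\theta)\frac r\epsilon\leq\epsilon r.$$
Thus $t\notin G(\gamma,Q)$.

The discarded pairs have measure at most $C|I_0|$. Summing over the tops with \eqref{eq:tops} proves Theorem \ref{thm:flags}. \qed

\subsection{Coordinate directions}

\begin{proof}[Proof of Corollary \ref{cor:coordinates}]
Apply Theorem \ref{thm:flags} with $\epsilon'=\min\{\epsilon,1/(5\sqrt d)\}$. Suppose that $\aff_f(Q)>\epsilon$. Let $\xi$ be a unit normal to $V_{d-1}(Q)$, choose $i$ with $|\langle\xi,e_i\rangle|\geq1/\sqrt d$, and put $Q$ in $\BB_i$.

Let $\gamma\colon J\to\RR^d$ be an $(e_i,\frac1{2\sqrt d})$-curve. The curve $\beta(t)=\gamma(t/2)$ is $1$-Lipschitz, and its domain has length $2|J|$. Let $Q\in\BB_i$ have side $r\leq|J|$, and suppose that $\beta(t)\in Q$.

Since $Q\subseteq B(\beta(t),r/\epsilon')$, the mapping $f$ is not $\epsilon'$-affine along $\RR^d$ at $(\beta(t),r)$. Also, $\langle\beta',\xi\rangle$ has constant sign and absolute value at least $1/(4\sqrt d)>\epsilon'$, and the domain of $\beta$ contains a point $s$ with $|s-t|=r$. So $\beta$ is not $\epsilon'$-tangent at $(t,r)$ to any $V_j(Q)$ with $j<d$.

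Hence $G(\beta,Q)=\beta^{-1}(Q)$, and Theorem \ref{thm:flags} gives \eqref{eq:directional}.
\end{proof}

\section{Examples separating the packing conditions}\label{sec:examples}

We prove Theorem \ref{thm:examples} by defeating one direction at a time. The basic step places many generations of copies of a given family inside a nested sequence of thin slabs. The slabs have rapidly decreasing volume, but a segment parallel to them can meet every generation.

For $\FF\subseteq\Delta$ and $P\in\Delta$, let $\FF_P$ be the image of $\FF$ under the homothety taking $Q_0$ onto $P$. We call $\FF_P$ a \emph{copy} of $\FF$. Passing to a copy changes neither $\|\FF\|$ nor the best constant in \eqref{eq:directional}.

We will use the following observation. If $\FF$ is $C'$-Carleson along $(w,\alpha)$ and $\gamma\colon J\to\RR^d$ is a $(w,\alpha)$-curve that meets $P$, then
\begin{equation}\label{eq:onecopy}
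\sum_{\substack{Q\in\FF_P\\ \side(Q)\leq|J|}}|\gamma^{-1}(Q)|\leq C'\min\{|J|,2\sqrt d\side(P)\}\leq4\sqrt d\,C'|\gamma^{-1}(3P)|.
\end{equation}
For the first inequality, use \eqref{eq:crossing} to restrict $\gamma$ to an interval of the indicated length containing $\gamma^{-1}(P)$. The second holds because $|\gamma^{-1}(3P)|\geq\min\{|J|,\side(P)/2\}$.

\begin{lemma}\label{lem:slabs}
Let $\FF\subseteq\Delta$ be finite and non-empty, let $\xi$ be a unit vector, let $\Lambda\geq1$, and let $\tau\leq\frac12$ be the reciprocal of a positive integer. There is a finite union $\FF^*$ of copies of $\FF$ with the following properties.
\begin{enumerate}[(i)]
\item $\|\FF^*\|\leq(1+4\tau)\|\FF\|$.
\item If $\cS\subseteq\FF^*$ contains a cube from each of these copies and $v$ is a unit vector orthogonal to $\xi$, then $\cS$ is not $\Lambda$-Carleson along $(v,0)$.
\item If $\FF$ is $C'$-Carleson along $(w,\alpha)$ and $|\langle w,\xi\rangle|\geq2\alpha>0$, then $\FF^*$ is $C(d,\alpha)C'$-Carleson along $(w,\alpha)$.
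\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa$ be the least volume of a cube in $\FF$, and fix an integer $N>16\cdot3^d\Lambda/\kappa$. Put $U_0=\RR^d$ and $n_0=s_0=1$. For $j=1,\dots,N$, we choose a large integer $n_j$ and set
$$U_j=U_{j-1}\cap\{x:n_j\langle x,\xi\rangle\in\ZZ+(0,\tau)\}.$$
We require that $n_j\geq1/s_{j-1}$, that $\tau n_j/n_{j-1}\in\ZZ$, and that
$$\big||R\cap U_j|-\tau|R\cap U_{j-1}|\big|\leq2^{-j-1}\tau|R\cap U_{j-1}|$$
for $R=3Q_0$ and for all $R\in\Delta$ with $\side(R)\geq s_{j-1}$. This is possible because the indicator functions of the periodic slabs converge weakly to $\tau$ as $n_j\to\infty$.

The set $U_j$ is open. So we may choose a finite family $\PP_j\subseteq\Delta$ of cubes with a common side less than $s_{j-1}$, such that $3P\subseteq U_j$ for each $P\in\PP_j$ and
$$\sum_{P\in\PP_j}|P|\geq\tfrac12|Q_0\cap U_j|.$$
The union of the copies $\FF_P$, $P\in\PP_j$, is called \emph{generation $j$}, and $s_j$ is the least side of a cube in it. Let $\FF^*$ be the union of the $N$ generations.

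By construction, if $0\leq i\leq j\leq N$, and either $R=3Q_0$ or $R\in\Delta$ has side at least $s_i$, then
\begin{equation}\label{eq:equidistribution}
\tfrac12\tau^{j-i}|R\cap U_i|\leq|R\cap U_j|\leq2\tau^{j-i}|R\cap U_i|.
\end{equation}

To prove (i), let $R\in\Delta$, and let $i$ be the first generation with a cube inside $R$. The cubes of generation $i$ inside $R$ have total volume at most $\|\FF\||R|$. For $j>i$, the cubes of $\PP_j$ are smaller than $R$, so generation $j$ contributes at most
$$\|\FF\||R\cap U_j|\leq2\tau^{j-i}\|\FF\||R|.$$
Summing over $j$ gives (i).

To prove (ii), choose $Q_P\in\cS\cap\FF_P$ for each copy. These cubes are distinct. If $P\in\PP_j$, then \eqref{eq:equidistribution} gives $|Q_P\cap U_N|\geq\frac12\tau^{N-j}\kappa|P|$. It also gives $\sum_{P\in\PP_j}|P|\geq\tau^j/4$. Hence
$$\sum_{Q\in\cS}|Q\cap U_N|\geq N\kappa\tau^N/8.$$
Suppose that $\cS$ were $\Lambda$-Carleson along $(v,0)$. Apply \eqref{eq:directional} to the segments $t\mapsto x+tv$, $0\leq t\leq1$, and integrate over $x\in3Q_0\cap U_N$. Since $U_N$ is invariant under translation in the direction $v$, we get
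$$\sum_{Q\in\cS}|Q\cap U_N|\leq\Lambda|3Q_0\cap U_N|\leq2\cdot3^d\Lambda\tau^N.$$
This contradicts the choice of $N$.

To prove (iii), let $\gamma\colon J\to\RR^d$ be a $(w,\alpha)$-curve, and let $i$ be the first generation with $s_i\leq|J|$. Earlier generations do not appear in \eqref{eq:directional}. The cubes $3P$, $P\in\PP_j$, lie in $U_j$ and have overlap at most $3^d$. So by \eqref{eq:onecopy}, generation $j$ contributes at most $C(d)C'|\gamma^{-1}(U_j)|$.

The function $\langle\gamma,\xi\rangle$ is monotone with speed at least $\alpha$, and its image lies in an interval of length $2|J|\geq1/n_{i+1}$. For $j>i$, the set of real numbers $a$ with $n_la\in\ZZ+(0,\tau)$ for all $i<l\leq j$ has period $1/n_{i+1}$ and density $\tau^{j-i}$, by the divisibility condition. Therefore
$$|\gamma^{-1}(U_j)|\leq6\tau^{j-i}|J|/\alpha.$$
This also holds trivially for $j=i$. Summing over $j\geq i$ gives (iii).
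\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $v_1,\dots,v_M$ be unit vectors and $\Lambda\geq1$. Choose unit vectors $\xi_m\perp v_m$. Starting from $\FF^0=\{Q_0\}$, let $\FF^m$ be obtained from $\FF^{m-1}$ by Lemma \ref{lem:slabs} with $\xi=\xi_m$ and $\tau=2^{-m-2}$. Then
$$\|\FF^M\|\leq\prod_{m\geq1}(1+2^{-m})<3.$$

\begin{claim}\label{claim:nocover}
For $0\leq m\leq M$, the family $\FF^m$ cannot be covered by families $\cS_1,\dots,\cS_m$ such that each $\cS_i$ is $\Lambda$-Carleson along $(v_i,0)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:nocover}]
For $m=0$, this says only that $\FF^0$ is non-empty. Suppose that the claim holds for $m-1$ and that $\FF^m$ has such a cover. By scale invariance, no copy of $\FF^{m-1}$ is covered by $\cS_1,\dots,\cS_{m-1}$. So $\cS_m$ contains a cube from each copy, contrary to Lemma \ref{lem:slabs}(ii).
\end{proof}

For $l\geq1$, let $P_l=[2^{-l},2^{1-l})^d$. These are pairwise disjoint cubes of $\Delta$.

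For (i), fix a countable dense subset of the unit sphere. There are countably many choices of a finite list $v_1,\dots,v_M$ from this set together with an integer $\Lambda\geq1$. Place a copy of the family $\FF^M$ for the $l$th choice in $P_l$, and let $\BB$ be the union of these copies. Then $\|\BB\|\leq3$.

Suppose that $\BB$ were a union of families $\BB_1,\dots,\BB_M$, with $\BB_i$ being $\Lambda$-Carleson along $(v_i',\alpha)$ for some $\alpha>0$ and some integer $\Lambda$. Choose $v_i$ in the dense set with $|v_i-v_i'|\leq\alpha$. Then $\BB_i$ is $\Lambda$-Carleson along $(v_i,0)$, which contradicts Claim \ref{claim:nocover}. So $\BB$ is not directionally Carleson. The rest of (i) follows from Theorem \ref{thm:main}(i).

For (ii), take $M=d$, $v_m=e_m$, and $\xi_m=e_{m+1}$, where $e_{d+1}=e_1$. Let $w=(1,\dots,1)/\sqrt d$ and $\alpha=1/(2\sqrt d)$. The family $\FF^0$ is $1$-Carleson along $(w,\alpha)$. By Lemma \ref{lem:slabs}(iii), $\FF^d$ is $C(d)$-Carleson along $(w,\alpha)$, whatever the value of $\Lambda$. Place a copy of the family $\FF^d$ for $\Lambda=l$ in $P_l$, and let $\BB$ be the union of these copies.

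A $(w,\alpha)$-curve with domain $J$ meets at most $C(d)$ of the cubes $P_l$ of side greater than $|J|$. The sides of the other cubes $P_l$ add up to at most $2|J|$. By the first inequality in \eqref{eq:onecopy}, $\BB$ is therefore $C(d)$-Carleson along $(w,\alpha)$.

Finally, suppose that a Lipschitz mapping $f$ into a uniformly convex space had $\inf_{Q\in\BB}\aff_f(Q)>0$. Corollary \ref{cor:coordinates} would then cover $\BB$ by $d$ families, the $i$th of which is $C$-Carleson along $(e_i,0)$. This contradicts Claim \ref{claim:nocover} for any $\Lambda\geq C$.
\end{proof}

\end{document}
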